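\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Esp}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\bt}{\bm{\tau}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\bPhi}{\bm{\Phi}}
\newcommand{\Be}{\mathsf{Be}}
\newcommand{\Ga}{\mathsf{Ga}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title{\bf Exact minimax adaptation of stick-breaking mixtures with exchangeable length variables}
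\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study density estimation by mixtures of normals whose weights come from exchangeable length variables. For Dirichlet driven stick-breaking priors on the real line, we prove that the posterior contracts at the minimax rate, with no logarithmic factor and for every H\"older smoothness at once, if and only if the tie probability lies strictly between zero and one. Thus the Dirichlet and Geometric processes, which are the extremes of this family, are outperformed by every prior between them. The proof rests on a logarithm-free prior mass bound, valid in every dimension, and on a contraction theorem that holds for arbitrary weights.
\end{abstract}

\section{Introduction}

Mixtures of normals with a species sampling prior on the mixing measure are the standard Bayesian non-parametric tool for density estimation. The Dirichlet process \citep{F73,S94} remains the usual choice, and much effort has gone into finding better laws for the weights. One line of work replaces its independent length variables by dependent ones: identical in the Geometric process \citep{FMW10}, exchangeable in \cite{GM20}, and Markov in \cite{GLMP26}. The Dirichlet driven stick-breaking processes of \cite{GM20} join the Dirichlet and Geometric processes through one parameter, the probability $\rho_\nu$ that two length variables coincide. All these priors have full support, and their comparison as density estimators has relied on simulations. This leaves open whether dependence improves estimation at all.

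The benchmark is the minimax rate $n^{-\alpha/(2\alpha+1)}$ for a univariate density of smoothness $\alpha$. Location mixtures of normals adapt to unknown $\alpha$ and reach this rate up to a power of $\log n$ \citep{KRV10,STG13,Sc14}. For location-scale mixtures, \cite{CD17} obtain polynomially slower bounds, and in regression \cite{NR17} recover the optimal exponent with a random base measure for the scales, again up to logarithms. Whether such logarithms are intrinsic is a basic question on Bayesian adaptation. \cite{GZ16} removed them with a purpose-built series prior, which in density estimation requires $\alpha>1/2$ and a known bound on the truth; see \cite{NS26} for a recent series prior that depends on $n$. We know of no published result that removes them for a species sampling mixture.

Here we answer both questions. Take normal locations and inverse gamma variances, with a hyperprior on the scale of the latter. We prove that a Dirichlet driven stick-breaking mixture with any $\rho_\nu\in(0,1)$ attains the exact minimax rate for every $\alpha>0$. The prior depends on neither $n$ nor $\alpha$, and its atoms are independent of its weights. With the same base measure, the Dirichlet process ($\rho_\nu=0$) loses precisely a factor $(\log n)^{\alpha/(2\alpha+1)}$, and the Geometric process ($\rho_\nu=1$) also misses the minimax rate.

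The paper is organized as follows. Section \ref{sec:prel} describes the model. Section \ref{sec:ESB} contains the general results, and Section \ref{sec:SSP} applies them to length variables driven by a species sampling process. Section \ref{sec:DSB} compares Dirichlet driven priors with their two limits. The main proofs are in the appendix.

\section{Preliminaries}\label{sec:prel}

Let $\phi_\sigma$ be the $\mathsf{N}_d(0,\sigma^2I)$ density. We write $\Pi$ for the joint law of the ingredients of the random mixture
\begin{equation}\label{eq:mix}
\bPhi=\sum_{j\ge1}\bw_j\,\phi_{\bs_j}(\cdot-\bmm_j).
\end{equation}
The weights are non-negative, sum to one, and are independent of everything else. Given a common scale $\bt$, all the locations and scales are independent, with
\begin{equation}\label{eq:base}
\bmm_j\sim\mathsf{N}_d(0,I),\qquad \bs_j^{-2}\mid\bt\sim\Ga(\mathsf a,\bt^2),\qquad \bt^{-d}\sim\Ga(\mathsf a',\mathsf b').
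\end{equation}
The second gamma parameter is a rate, and $\mathsf a,\mathsf a',\mathsf b'>0$ are arbitrary and fixed. Thus the mixing measure is a species sampling process given $\bt$. The hierarchy \eqref{eq:base} is that of \cite{RG97}, except that the gamma hyperprior is placed on $\bt^{-d}$, as \cite{VZ09} do for a bandwidth.

We call $\bPhi$ an exchangeable stick-breaking (ESB) mixture if
\[
\bw_j=\bv_j\prod_{i<j}(1-\bv_i),
\]
where the length variables $\bv_i$ are i.i.d.\ from a random probability measure $\bnu$ on $[0,1]$, given $\bnu$. We assume $\bnu(\{0\})<1$ almost surely, which is equivalent to $\sum_j\bw_j=1$ \citep[Theorem 3.1]{GM20}.

The data $\Y=(\mathbf y_1,\ldots,\mathbf y_n)$ are i.i.d.\ from a density $f_0$. We denote its law by $F_0$, and use $\Prob_0$ and $\Esp_0$ for the sample. For $t\in(0,1]$ put
\[
Z_{n,t}=\int\prod_{i=1}^n\Big(\frac{\bPhi}{f_0}\Big)^t(\mathbf y_i)\,d\Pi,\qquad
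\Pi_t(E\mid\Y)=\frac1{Z_{n,t}}\int_E\prod_{i=1}^n\Big(\frac{\bPhi}{f_0}\Big)^t(\mathbf y_i)\,d\Pi .
\]
The ordinary posterior is the case $t=1$, and then we omit $t$.

Let $\br x=1+|x|$. Fix $\alpha>0$, $p\ge2$, $\Lambda>0$ and finite constants $(\mathfrak m_q)_{q\ge1}$, and let $\ua$ be the largest integer strictly smaller than $\alpha$. The class $\F$ consists of the positive densities on $\R^d$ such that
\begin{align*}
|D^i\log f_0(x)|&\le\Lambda\br x^p, && |i|\le\ua,\\
|D^i\log f_0(x)-D^i\log f_0(y)|&\le\Lambda\br x^p|x-y|^{\alpha-\ua}, && |i|=\ua,\ |x-y|\le1,
\end{align*}
and $\int\br x^qf_0\le\mathfrak m_q$ for every $q$. These conditions are of the type used by \cite{KRV10}, without monotone or exponential tails.

Let $f_*=\phi_1(\cdot-(1,\ldots,1))$. We take the constants large enough for $\F$ to contain every density $f_*+g$ with $g$ supported in $[-2,2]^d$ and small in $C^\alpha$ norm. The classical lower bound by local perturbations \citep[Chapter 2]{T09} then shows that no estimator has a worst-case $L^1$ or Hellinger risk over $\F$ of smaller order than
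\[
\epsilon_n=n^{-\alpha/(2\alpha+d)}.
\]

\section{Mixtures with exchangeable length variables}\label{sec:ESB}

The usual route to a contraction rate \citep{GGV00} needs a sieve of small entropy that carries all but an exponentially small prior mass. Known sieves for normal mixtures cost a power of $\log n$. They also require that few weights be significant, and for an ESB this event can fail with polynomially small probability. Our first result needs no assumption on the weights.

\begin{theo}\label{theo:any}
Let $d=1$ and let the weights in \eqref{eq:mix} have any law. For every $c_1>0$ there exist $M,C,n_0$, not depending on that law, such that for all $n\ge n_0$, $f_0\in\F$ and $\epsilon_n\le\eps\le1$,
\[
\Esp_0\,\Pi\big(\|\bPhi-f_0\|_1>M\eps\mid\Y\big)\le\Prob_0\big[Z_n<e^{-c_1n\eps^2}\big]+Ce^{-n\eps^2}.
\]
\end{theo}

So a lower bound on the prior mass near $f_0$ yields a contraction rate with no loss. The proof handles the $O(n\eps^2)$ heaviest components by counting sign changes, an idea of \cite{KMV10} that \cite{LS17} use in density estimation. For the other components we prove an alternative: either they have almost no high-frequency content, or they are too noisy for $\bPhi$ to stay near $f_0$.

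To bound the prior mass we impose one condition on the directing measure.
\begin{itemize}
\item[(R)] There is $\lambda\ge1$ such that, for every $N\ge1$ and all intervals $I_1,\ldots,I_N\subset(0,1)$ of length at least $e^{-N}$,
\[
\Prob\big[\bnu(I_k)\ge e^{-\lambda k}\text{ for all }k\le N\big]\ge\exp(-\lambda N^\lambda).
\]
\end{itemize}
In words, $\bnu$ can favor several prescribed sizes of the length variables at a modest prior cost.

\begin{theo}\label{theo:mass}
Let $d\ge1$ and let $\bPhi$ be an ESB mixture satisfying \emph{(R)}. There exist $C,\kappa'>0$ such that, for all small $\eps$ and all $f_0\in\F$,
\[
\Pi\Big(\int_{\br x\le\eps^{-\kappa'}}\frac{f_0^2}{\bPhi}\le1+C\eps^2\Big)\ge\exp\big(-C\eps^{-d/\alpha}\big).
\]
If instead the length variables are i.i.d.\ $\Be(1,\theta)$, the same holds with the right side replaced by $\exp\{-C\eps^{-d/\alpha}\log(1/\eps)\}$.
\end{theo}

Earlier bounds fix the parameters of each component to a precision that is polynomial in $\eps$, and so pay $\log(1/\eps)$ per component. We ask only for a constant relative precision, and let each generation of components correct the errors of the previous one at half its scale. Higher order corrections of Gaussian convolutions appear in \cite{KRV10}, and multiscale Gaussian approximations in \cite{NR17}. What we add is the recursive correction of rounding errors, using positive weights only.

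The construction needs about $J=\eps^{-d/\alpha}$ length variables, most of them of order $1/J$. Independent length variables pay $\log J$ each to be that small. Under (R) one pays once for a suitable $\bnu$, and then a constant per length variable on average.

\begin{theo}\label{theo:main}
Let $\bPhi$ be an ESB mixture satisfying \emph{(R)}. For every $\alpha>0$ and every class $\F$ the following hold.
\begin{itemize}
\item[i)] If $d=1$, there exist $M,C$ such that for all $n$,
\[
\sup_{f_0\in\F}\Esp_0\,\Pi\big(\|\bPhi-f_0\|_1>M\epsilon_n\mid\Y\big)\le\frac Cn,\qquad
\sup_{f_0\in\F}\Esp_0\big\|\Esp[\bPhi\mid\Y]-f_0\big\|_1\le C\epsilon_n .
\]
\item[ii)] If $d\ge1$ and $t\in(0,1)$, there exist $M,C$ such that for all $n$,
\[
\sup_{f_0\in\F}\Esp_0\,\Pi_t\big(\|\sqrt{\bPhi}-\sqrt{f_0}\|_2>M\epsilon_n\mid\Y\big)\le\frac Cn .
\]
\end{itemize}
\end{theo}

\section{Length variables driven by a species sampling process}\label{sec:SSP}

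Suppose now that $\bnu=\sum_k\mathbf p_k\delta_{\bv_k^*}$, where the $\bv_k^*$ are i.i.d.\ from a Beta distribution $\nu_0$, independently of $(\mathbf p_k)$. Then (R) reduces to a mild property of the weights of $\bnu$.

\begin{cor}\label{cor:ssp}
Suppose that for some $\lambda'\ge1$ and every $N$,
\[
\Prob[\mathbf p_k\ge e^{-\lambda'k}\text{ for all }k\le N]\ge\exp(-\lambda'N^{\lambda'}).
\]
Then \emph{(R)}, and hence Theorem \ref{theo:main}, holds. This is the case whenever $\bnu$ is a Dirichlet process or a Pitman--Yor process with base measure $\nu_0$.
\end{cor}

\begin{proof}
A Beta law satisfies $\nu_0(I)\ge c|I|^C$ for all intervals $I\subset(0,1)$. So the event that $\bv_k^*\in I_k$ for all $k\le N$ has probability at least $e^{-C'N^2}$, and on it $\bnu(I_k)\ge\mathbf p_k$. This gives (R).

For a Pitman--Yor process with discount $\varsigma\in[0,1)$ and strength $\beta>-\varsigma$, the $\mathbf p_k$ have independent $\Be(1-\varsigma,\beta+k\varsigma)$ length variables. The $k$th of them lies in $[1/3,2/3]$ with probability at least $e^{-Ck}$. If the first $N$ do, then $\mathbf p_k\ge3^{-k}$ for $k\le N$. The Dirichlet process is the case $\varsigma=0$.
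\end{proof}

\section{Dirichlet driven stick-breaking mixtures}\label{sec:DSB}

Let $\bnu$ be a Dirichlet process with total mass $\beta$ and base measure $\Be(1,\theta)$, so that $\rho_\nu=\Prob[\bv_1=\bv_2]=1/(1+\beta)$. As $\rho_\nu\to0$ and $\rho_\nu\to1$, the mixing measure converges in distribution to a Dirichlet and to a Geometric process \citep[Corollary 5.1]{GM20}. We include these limits in the family: $\rho_\nu=0$ means that the $\bv_i$ are i.i.d.\ $\Be(1,\theta)$, and $\rho_\nu=1$ that they all equal one $\Be(1,\theta)$ variable. The prior is continuous in $\rho_\nu\in[0,1]$, but the rate is not.

\begin{theo}\label{theo:dich}
Let $d=1$, $\theta>0$ and $\alpha>0$, and put $\tilde\epsilon_n=(n/\log n)^{-\alpha/(2\alpha+1)}$.
\begin{itemize}
\item[i)] If $0<\rho_\nu<1$, the conclusions of Theorem \ref{theo:main} (i) hold.
\item[ii)] If $\rho_\nu=0$, they hold with $\tilde\epsilon_n$ in place of $\epsilon_n$, for $n\ge2$. This rate is exact: for some $c>0$,
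\[
\inf_{f_0\in\F}\Esp_0\,\Pi\big(\|\bPhi-f_0\|_1\le c\,\tilde\epsilon_n\mid\Y\big)\to0 .
\]
\item[iii)] If $\rho_\nu=1$, then for every $M>0$,
\[
\inf_{f_0\in\F}\Esp_0\,\Pi\big(\|\bPhi-f_0\|_1\le M\epsilon_n\mid\Y\big)\to0 .
\]
\end{itemize}
Hence the posterior contracts at the minimax rate over $\F$ if and only if $0<\rho_\nu<1$.
\end{theo}

\begin{rem}
Part (i) persists if $\rho_\nu$ has any prior that charges $(0,1)$, such as the uniform prior used by \cite{GM20}. Indeed, the bounds in the proof of Corollary \ref{cor:ssp} are uniform for $\beta$ in compact subsets of $(0,\infty)$.
\end{rem}

\section{Final comments}

The two extremes fail for different reasons. The Dirichlet process makes it expensive to have many significant weights. The Geometric process provides them cheaply, but forces them to decay exponentially, so that many of them are too heavy to describe fine detail. Exchangeable length variables can reproduce the polynomial decay suited to each smoothness.

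Our results concern the base measure \eqref{eq:base}, and not the conjugate one used in the experiments of \cite{GM20}. The lower bounds are for the worst case over $\F$, and we have not determined the exact rate of the Geometric mixture. For $d\ge2$ we obtain the exact rate only for tempered posteriors, because the count of sign changes behind Theorem \ref{theo:any} is one-dimensional.

\appendix

\section{Auxiliary results}

The letters $c,C$ denote positive constants that may change from line to line. They depend only on $\F$, the prior and quantities already fixed, and all asymptotic statements are uniform in $f_0\in\F$. We write $H_t$ for convolution with $\phi_{\sqrt t}$, and $H_0$ is the identity. Note that $\bs_j^2=\bt^2/\bm\gamma_j$ with $\bm\gamma_j$ i.i.d.\ $\Ga(\mathsf a,1)$.

The first lemma is a version of standard arguments \citep{GGV00}.

\begin{lem}\label{lem:ev}
\emph{(a)} If $\Pi(\int_Bf_0^2/\bPhi\le1+\delta)\ge e^{-\Delta}$ with $\delta\ge0$, then for $t\in(0,1]$ and $x>0$,
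\[
\Prob_0[Z_{n,t}<e^{-\Delta-n\delta-x}]\le nF_0(B^c)+e^{-x}.
\]
\emph{(b)} For every event $E$, test $\psi$ and $z>0$,
\[
\Esp_0\big[\Pi(E\mid\Y)\Ind_{\{Z_n\ge z\}}\big]\le\Esp_0\psi+z^{-1}\int_E\Esp_{\bPhi}(1-\psi)\,d\Pi .
\]
\end{lem}

\begin{proof}
Let $W$ be the mean of $\prod_i(f_0/\bPhi)(\mathbf y_i)$ under $\Pi$ conditioned on the event in (a). Jensen's inequality gives $Z_{n,t}\ge e^{-\Delta}W^{-t}$. Also $\Esp_0[W\Ind_{\{\Y\in B^n\}}]\le e^{n\delta}$, so (a) follows from Markov's inequality. Part (b) is Fubini's theorem.
\end{proof}

In the next three lemmas $d=1$. We say that a function has \emph{order} $N$ if it is a polynomial of degree at most $N$ plus a linear combination of at most $N$ normal densities with distinct variances. The $\bs_j$ are almost surely distinct and different from $1$. The following adapts an argument of \cite{KMV10}.

\begin{lem}\label{lem:sign}
A function of order $N$ has at most $3N$ sign changes.
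\end{lem}

\begin{proof}
We show by induction that with $k$ normal densities there are at most $N+2k$. Let $c\,\phi_\sigma(\cdot-m)$ be the term of least variance. Since $H_{\sigma^2}$ is a degree-preserving bijection on polynomials, our function equals $H_{\sigma^2}(g+c\,\delta_m)$, where $g$ has the same form with $k-1$ normal densities.

For small $h$, the function $g+c(2h)^{-1}\Ind_{[m-h,m+h]}$ has constant sign on $[m-h,m+h]$, so it has at most two more sign changes than $g$. Gaussian convolution does not increase the number of sign changes \citep{K68}. Neither does the pointwise limit $h\to0$.
\end{proof}

\begin{lem}\label{lem:move}
For each $\eta\in(0,1]$ there exist $R\ge2$ and $c>0$ with the following property. Let $\tau>0$, let $x_1<\cdots<x_k$ have gaps at least $2R\tau$, and put $\Gamma_i(g)=\int_{x_i}^{x_i+R\tau}g$. Let $f'$ be obtained from a mixture $f=\sum_jw_j\phi_{\sigma_j}(\cdot-m_j)$ by moving some locations $m_j$ to $m_j'$. Suppose that every moved component has $\eta\le\sigma_j/\tau\le1/\eta$ and moves within one of the cells $[x_i,x_i+\tau]$, and that all moves in a cell have the same direction. Then
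\[
\sum_i|\Gamma_i(f'-f)|\ge\frac c\tau\sum_jw_j|m_j'-m_j|.
\]
\end{lem}

\begin{proof}
By scaling take $\tau=1$. We have
\[
\partial_m\Gamma_i(\phi_\sigma(\cdot-m))=\phi_\sigma(x_i-m)-\phi_\sigma(x_i+R-m).
\]
If $m$ is in cell $i$, then $\phi_\sigma(x_i-m)\ge2c$ for some $c=c(\eta)$. The other endpoints of the $k$ intervals are $R$-separated and at distance at least $R-1$ from $m$. So their terms add up to at most $c$ if $R$ is large.

Let $\iota_i=\pm1$ be the direction of the moves in cell $i$. On that cell, the derivative of $\sum_{i'}\iota_{i'}\Gamma_{i'}(\phi_\sigma(\cdot-m))$ in $m$ has sign $\iota_i$ and modulus at least $c$. Integrate along each move and sum over $j$.
\end{proof}

Fix a smooth even function $\chi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. For an integer $K\ge1$, let $P_K$ be the Fourier multiplier $\chi(\omega/K)$, and put $\psi_\sigma=\phi_\sigma-P_K\phi_\sigma$. Let $I_q=[q,q+1)$ for $q\in\mathbb Z$.

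\begin{lem}\label{lem:freq}
\emph{(a)} If $\|g\|_1\le1$, there are polynomials $\pi_q$ of degree at most $15K$ such that $\sum_q\int_{I_q}|P_Kg-\pi_q|\le Ce^{-K}$.

\emph{(b)} Let $\mathcal E(\sigma)=\int(K^{-1}+Kx^2)\psi_\sigma(x)^2dx$. Then
\[
\pi^{-1}\|\psi_\sigma\|_1^2\le\mathcal E(\sigma)\le C\{1+(\sigma K)^{-1}\}e^{-\sigma^2K^2/4}.
\]
If $\bt K\ge1$, then $\Esp[\mathcal E(\bs_j)\mid\bt]\le Ce^{-\bt K/2}$.
\end{lem}

\begin{proof}
(a) Let $N=15K$. Bernstein's inequality gives $\|(P_Kg)^{(N)}\|_1\le C(2K)^N$. The Taylor polynomials of degree $N-1$ at the integers therefore have total error at most $C(2K)^N/N!\le C(2e/15)^N$.

(b) The first inequality is Cauchy--Schwarz. Since $\hat\psi_\sigma(\omega)=\{1-\chi(\omega/K)\}e^{-\sigma^2\omega^2/2}$, Plancherel's identity gives
\[
\|\psi_\sigma\|_2^2\le C\sigma^{-1}e^{-\sigma^2K^2/2},\qquad
\|x\psi_\sigma\|_2^2\le C(K^{-1}+\sigma)e^{-\sigma^2K^2/2},
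\]
and the second inequality follows. For the expectation use $\bt^2K^2/(4\bm\gamma_j)\ge\bt K/2-\bm\gamma_j/4$ and $\Esp[(1+\bm\gamma_j^{1/2})e^{\bm\gamma_j/4}]<\infty$.
\end{proof}

The last lemma holds in any dimension. Put $p_1=p(\ua+1)$ and $\kappa_0=(\alpha\wedge1)/(4p)$.

\begin{lem}\label{lem:loc}
As $s\to0$, the following hold uniformly for $\br x\le s^{-\kappa_0}$ and for each fixed $t>0$.
\begin{itemize}
\item[a)] $f_0(y)=(1+o(1))f_0(x)$ for $|y-x|\le\sqrt s$. Also $\phi_{ts}(x-y)\le e^{-c/s}f_0(x)$ for $|y-x|>\sqrt s$. Consequently $H_{ts^2}f_0(x)=(1+o(1))f_0(x)$.
\item[b)] If a finite combination $A=\sum_ic_iH_{t_is^2}$, with fixed $c_i$ and $t_i\ge0$, annihilates the polynomials of degree at most $\ua$, then $|Af_0(x)|\le Cs^\alpha\br x^{p_1}f_0(x)$.
\end{itemize}
\end{lem}

\begin{proof}
For $|y-x|\le\sqrt s$ we have $|\log f_0(y)-\log f_0(x)|\le C\br x^ps^{(\alpha\wedge1)/2}\to0$. For $|y-x|>\sqrt s$ we have $\phi_{ts}(x-y)\le Cs^{-d}e^{-c/s}$, whereas $f_0(x)\ge\exp(-\Lambda s^{-1/4})$. This proves (a).

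For $|i|\le\ua$, the ratio $D^if_0/f_0$ is a polynomial of degree at most $\ua$ in the derivatives of $\log f_0$. Hence the Taylor polynomial of $f_0$ at $x$ of degree $\ua$ has coefficients bounded by $C\br x^{p_1}f_0(x)$. Its remainder is at most $C\br x^{p_1}f_0(x)|y-x|^\alpha$ for $|y-x|\le\sqrt s$. Subtract this polynomial from $f_0$ and apply $A$. By (a), the region $|y-x|>\sqrt s$ contributes at most $Ce^{-c/s}\br x^{p_1}f_0(x)$.
\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{theo:any}}

Put $J=n\eps^2\ge n^{1/(2\alpha+1)}$. Call an event $E$ \emph{negligible} if
\[
\Esp_0\big[\Pi(E\mid\Y)\Ind_{\{Z_n\ge e^{-c_1J}\}}\big]\le Ce^{-J}.
\]
By Lemma \ref{lem:ev} (b), this is so when $\Pi(E)\le Ce^{-(c_1+1)J}$. We must show that $\{\|\bPhi-f_0\|_1>M\eps\}$ is negligible.

\medskip\noindent\emph{Step 1: contraction in a weaker norm.} Tests built from concentration inequalities, as in this step, were used by \cite{GN11}. Let $\mathcal A_N$ be the family of sets that meet every $I_q$ in at most $N$ intervals. For functions and signed measures put $\|g\|_{[N]}=\sup_{A\in\mathcal A_N}|\int_Ag|$.

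Unions of $N$ intervals have VC dimension $2N$. So the expected maximal deviation over them of an empirical measure of size $n'$ is at most $C\sqrt{N/n'}$ \citep[Chapter 4]{DL01}. Let $F_n$ be the empirical measure of $\Y$. Conditioning on the number of observations in each $I_q$ gives
\[
\Esp_0\|F_n-F_0\|_{[N]}\le C\sqrt{N/n}\sum_q\sqrt{F_0(I_q)}\le C'\sqrt{N/n}.
\]
Take $N=AJ$ with $A\ge1$, and reject when $\|F_n-F_0\|_{[N]}>(C'\sqrt A+1)\eps$. By the bounded differences inequality, the first kind error is at most $e^{-2J}$. Suppose $\|f-f_0\|_{[N]}>M\eps$ with $M>C'\sqrt A+1$. Hoeffding's inequality for a single set bounds the second kind error at $f$ by $\exp\{-2(M-C'\sqrt A-1)^2J\}$. Thus for every $A$ there is $M_A$ such that
\begin{equation}\label{eq:weak}
\big\{\|\bPhi-f_0\|_{[AJ]}>M_A\eps\big\}\quad\text{is negligible.}
\end{equation}

\medskip\noindent\emph{Step 2: the light components have small variance.} Choose $c_2\ge1$ so that $\{\bt<1/(c_2J)\}$ is negligible, and put $r=M_{c_2}\eps$. Condition on the weights and on $\bt=\tau\ge1/(c_2J)$. The atoms are i.i.d., so we may label the weights as $w_1\ge w_2\ge\cdots$. For $D=\lceil c_3J\rceil$ with $c_3\ge1$, define
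\[
\tilde w_j=\min(w_j,w_D),\qquad V=\sum_j\tilde w_j^2 ,
\]
and note that $\tilde w_j^2\le V/D$. We claim that, if $c_3$ and $c_4\ge1$ are large enough,
\begin{equation}\label{eq:anti}
V>n^{-1}e^{c_4J\tau}\quad\Longrightarrow\quad
\Prob\big[\|\bPhi-f_0\|_{[c_2J]}\le r\big]\le2e^{-(c_1+1)J}.
\end{equation}

Take $R$ from Lemma \ref{lem:move} with $\eta=1/2$. As $V\le1$, the claim is vacuous for $\tau>1/(4R)$ and large $n$. Otherwise let $k=\lfloor1/(2R\tau)\rfloor$, so that $1/(4R\tau)\le k\le c_2J$, and let $x_i=2R(i-1)\tau$ for $i\le k$. The event in \eqref{eq:anti} implies
\[
E=\Big\{\sum_i|\Gamma_i(\bPhi-f_0)|\le2r\Big\}.
\]

Let $A_i$ be the set of $j$ with $\bmm_j\in[x_i,x_i+\tau]$ and $\bs_j\in[\tau,2\tau]$. Condition for a moment on these sets, on all scales, and on the locations with indices outside them. By the quantile transform, the remaining locations are $\bmm_j=\Theta_i(\bm\zeta_j)$ for $j\in A_i$. Here the $\bm\zeta_j$ are independent standard normal, and $\Theta_i$ is increasing with $\Theta_i'\ge c\tau$ on $[-2,2]$.

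For $t\in[0,1]^k$, let $\bPhi^t$ be the mixture obtained from the shifts
\[
\bm\zeta_j\mapsto\bm\zeta_j+t_i\tilde w_j\sqrt{J/V},\qquad j\in A_i .
\]
Each shift is at most $1$, and their squares sum to at most $J$. The Cameron--Martin formula and the Cauchy--Schwarz inequality bound the square of the conditional probability of $E$ by $e^J$ times that of $\{\bPhi^t\in E\}$. Removing this last conditioning by Jensen's inequality and averaging over $t$, we obtain
\begin{equation}\label{eq:CM}
\Prob[E]^2\le e^J\,\Esp\big[\mathrm{vol}\{t\in[0,1]^k:\bPhi^t\in E\}\big].
\end{equation}

Let $V_i$ be the sum of $\tilde w_j^2$ over the $j\in A_i$ with $|\bm\zeta_j|\le1$. Each $j$ contributes to $V_i$ with probability at least $c'\tau$, for an absolute multiple $c'$ of $\Prob[1/4\le\bm\gamma_1\le1]$. Call $i$ good if $V_i\ge c'\tau V/2$. For a set $\mathcal I$ of $\lceil k/2\rceil$ indices, $\sum_{i\in\mathcal I}V_i$ is a sum of independent variables in $[0,V/D]$, with mean at least $c'\tau|\mathcal I|V\ge cV$. By Chernoff's bound it falls below half its mean with probability at most $e^{-cD}$. So, outside an event of probability $2^ke^{-cD}$, there are $k'\ge k/2$ good indices.

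If both $\bPhi^t$ and $\bPhi^{t'}$ belong to $E$, Lemma \ref{lem:move} gives
\[
4r\ge c\sqrt{J/V}\sum_iV_i|t_i-t_i'|\ge c\,\tau\sqrt{JV}\sum_{i\text{ good}}|t_i-t_i'| .
\]
An $\ell^1$ ball of radius $u$ in $\R^{k'}$ has volume at most $(2eu/k')^{k'}$. Moreover $k'\tau\ge1/(8R)$ and $r/\sqrt{JV}\le M_{c_2}e^{-c_4J\tau/2}$. As $J\tau\ge1/c_2$, for large $c_4$ the volume in \eqref{eq:CM} is at most
\[
\big(Ce^{-c_4J\tau/2}\big)^{k'}\le e^{-c_4J/(32R)}.
\]
Hence $\Prob[E]^2\le e^J\{2^{c_2J}e^{-cD}+e^{-c_4J/(32R)}\}$, which proves \eqref{eq:anti}.

By \eqref{eq:weak} and \eqref{eq:anti}, outside a negligible event we have
\begin{equation}\label{eq:V}
\tau\ge1/(c_2J)\qquad\text{and}\qquad V\le n^{-1}e^{c_4J\tau}.
\end{equation}

\medskip\noindent\emph{Step 3: their high frequencies are small.} Fix weights and $\tau$ satisfying \eqref{eq:V}, with the atoms distributed according to the prior. Let $K=\lceil\max(2c_4,c_2)J\rceil$, and put $X_j=w_j\psi_{\bs_j}(\cdot-\bmm_j)$ for $j>D$. Lemma \ref{lem:freq} (b) and \eqref{eq:V} give $V\,\Esp[\mathcal E(\bs_1)]\le C/n$. Therefore
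\begin{equation}\label{eq:X}
\sum_{j>D}\Esp\|X_j\|_1^2\le\frac Cn,\qquad
\sum_{j>D}\Esp\int(1+x^2)X_j(x)^2dx\le\frac{CK}n\le C\eps^2 .
\end{equation}
Call $j>D$ \emph{exceptional} if $\|X_j\|_1>\eps/J$. By \eqref{eq:X}, the expected number of exceptional indices is at most $CJ^2/(n\eps^2)=CJ$. By independence, their number exceeds $C'J$ with probability at most $e^{-(c_1+1)J}$, for $C'$ large.

Let $X_j'=0$ if $j$ is exceptional, and $X_j'=X_j$ otherwise. Being exceptional depends only on $\bs_j$, and $\psi_\sigma*\phi_1=\phi_\sigma*\psi_1$. So $\|\Esp X_j'\|_1\le w_j\|\psi_1\|_1\le Cw_je^{-K^2/8}$. By \eqref{eq:X} and Cauchy--Schwarz,
\[
\Esp\Big\|\sum_{j>D}X_j'\Big\|_1\le Ce^{-K^2/8}+\int\Big(\sum_{j>D}\Esp X_j(x)^2\Big)^{1/2}dx\le C\eps .
\]

We use Bernstein's inequality in the form due to \cite{Y76}; see also \citet[Section 6.3]{LT91}. It states that if independent vectors $X'_j$ in a separable Banach space satisfy $\|X'_j\|\le b$ and $\sum_j\Esp\|X'_j\|^2\le v$, then $\|\sum_jX'_j\|$ exceeds its mean by $u$ with probability at most $\exp\{-u^2/(2v+2bu)\}$. Here $b=\eps/J$ and $v=C\eps^2/J$. Thus $\|\sum_{j>D}X_j'\|_1\le C''\eps$ outside an event of probability $e^{-(c_1+1)J}$, for $C''$ large.

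\medskip\noindent\emph{Step 4: conclusion.} Let $\mathcal N$ consist of the first $D$ indices and the exceptional ones, and abbreviate $\phi_j=\phi_{\bs_j}(\cdot-\bmm_j)$. Then
\[
\bPhi-f_0=\sum_{j\in\mathcal N}w_j\phi_j+P_K\Big(\sum_{j\notin\mathcal N}w_j\phi_j\Big)-f_0+\sum_{j>D}X_j' .
\]
Outside a negligible event, $|\mathcal N|\le CJ$ and the last term has norm at most $C\eps$. Lemma \ref{lem:freq} (a) applies to the second term.

To treat $f_0$, note that it varies by a bounded factor over distances $\br x^{-p/(\alpha\wedge1)}$. With the moment bounds, this shows that $f_0$ decays faster than any power, so $\sum_q\|f_0\|_{C^\alpha(I_q)}\le C$. By Jackson's theorem, $f_0$ is within $CJ^{-\alpha}\le C\eps$ in $L^1$ of a function that is a polynomial of degree at most $J$ on each $I_q$.

Thus $\bPhi-f_0=g+h$, where $\|h\|_1\le C\eps$ and on each $I_q$ the function $g$ agrees with one of order $CJ$. By Lemma \ref{lem:sign}, the sets $\{g>0\}$ and $\{g<0\}$ belong to $\mathcal A_{AJ}$ up to null sets, for some constant $A$. Hence $\|g\|_1\le2\|g\|_{[AJ]}$, and
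\[
\|\bPhi-f_0\|_1\le2\|\bPhi-f_0\|_{[AJ]}+3\|h\|_1 .
\]
A second use of \eqref{eq:weak} finishes the proof. \qed

\subsection{Proof of Theorem \ref{theo:mass}}

It suffices to treat $\eps=4^{-\alpha L}$ for large integers $L$. Put $J=4^{dL}=\eps^{-d/\alpha}$. Fix
\[
0<\kappa<\min\Big\{\kappa_0,\ \frac\alpha{p_1},\ \frac d{d+p},\ \frac1{p\lambda}\Big\},
\]
with $\lambda=1$ in the independent case. Let $c_0,\delta\in(0,1)$ be small constants, chosen below. For $0\le l\le L+1$ define
\[
s_l=c_02^{-L-l},\qquad a_l=4^{-\alpha l},\qquad R_l=2^{\kappa(L-l)},\qquad Q_l=[-R_l,R_l]^d .
\]
Lemma \ref{lem:loc} applies at every scale $s_l$ throughout $Q_0$. Also
\begin{equation}\label{eq:sa}
s_l^\alpha=c_0^\alpha a_l2^{-\alpha(L-l)},\qquad a_l=\eps R_l^{2\alpha/\kappa},\qquad l\le L .
\end{equation}

\medskip\noindent\emph{Step 1: a positive multiscale decomposition.} Define the operators
\[
U_l=\sum_{i=0}^{\ua}(I-H_{s_l^2})^i,\qquad W_l=H_{s_l^2}U_l=I-(I-H_{s_l^2})^{\ua+1}.
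\]
The operator $W_l$ fixes the polynomials of degree at most $\ua$. For a parameter $\eta\in[0,1/4]$, let
\[
G_l=(1-\eta)(1-a_{l+1})W_lf_0,\qquad G_{-1}=0 .
\]
Put $b=1-4^{-\alpha}$. Then $G_l-G_{l-1}=H_{s_l^2}u_l$, where
\[
u_l=(1-\eta)\big\{b\,a_lU_lf_0+(1-a_l)(U_l-H_{3s_l^2}U_{l-1})f_0\big\}
\]
and the second term is absent for $l=0$.

The operator $U_l-H_{3s_l^2}U_{l-1}$ annihilates the polynomials of degree at most $\ua$. Indeed, its composition with $H_{s_l^2}$ is $W_l-W_{l-1}$, and $H_{s_l^2}$ is injective on polynomials. Lemma \ref{lem:loc} now gives
\[
|u_l-(1-\eta)b\,a_lf_0|\le\{o(1)a_l+Cs_l^\alpha\br x^{p_1}\}f_0\qquad\text{on }Q_0 .
\]
By \eqref{eq:sa} and $\kappa p_1<\alpha$, we can fix $c_0$ so that for large $L$,
\begin{equation}\label{eq:u}
\tfrac b2\,a_lf_0\le u_l\le\tfrac54\,a_lf_0\ \text{ on }Q_l,\qquad
|u_l|\le Ca_l\br x^{p_1}f_0\ \text{ on }Q_0,\qquad \|u_l\|_1\le C .
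\end{equation}

\medskip\noindent\emph{Step 2: rounding, with the error carried forward.} For $l\le L$, tile $Q_l$ by $N_l$ equal cubic cells of side $h_l\in[\delta s_l/2,\delta s_l]$. Then
\begin{equation}\label{eq:N}
N_l\le CJ\,2^{-d(L-l)}R_l^d .
\end{equation}
We recursively construct errors $e_l$, starting from $e_0=0$, such that
\begin{equation}\label{eq:e}
|e_l|\le\tfrac b8\,a_lH_{16s_l^2}f_0\qquad\text{on }\R^d .
\end{equation}
Given $e_l$, put $g_l=u_l+e_l$. By \eqref{eq:u}, \eqref{eq:e} and Lemma \ref{lem:loc},
\[
\tfrac b4\,a_lf_0\le g_l\le2a_lf_0\qquad\text{on }Q_l .
\]
For a cell $I$ of level $l$ let $c_I=\int_Ig_l>0$. Assign to each cell one component $(w_I,m_I,\sigma_I)$, subject only to
\begin{equation}\label{eq:adm}
m_I\in I,\qquad s_l\le\sigma_I\le(1+\delta)s_l,\qquad|w_I/c_I-1|\le\delta .
\end{equation}
Such choices are called \emph{admissible}. Let $S_l=\sum_Iw_I\phi_{\sigma_I}(\cdot-m_I)$, and define
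\[
e_{l+1}=H_{s_l^2-s_{l+1}^2}(g_l\Ind_{Q_l})-\sum_Iw_I\,\phi_{(\sigma_I^2-s_{l+1}^2)^{1/2}}(\cdot-m_I).
\]
By the semigroup property,
\begin{equation}\label{eq:carry}
H_{s_l^2}(g_l\Ind_{Q_l})=S_l+H_{s_{l+1}^2}e_{l+1}.
\end{equation}

For small $\delta$ and $y\in I$, the mean value theorem gives
\[
\Big|\phi_{(s_l^2-s_{l+1}^2)^{1/2}}(x-y)-\frac{w_I}{c_I}\phi_{(\sigma_I^2-s_{l+1}^2)^{1/2}}(x-m_I)\Big|\le C\delta\,\phi_{2s_l}(x-y),
\]
with $C$ depending only on $d$. Integrate against $g_l(y)\,dy$ and sum over the cells. This gives $|e_{l+1}|\le2C\delta\,a_lH_{4s_l^2}f_0$. As $4s_l^2=16s_{l+1}^2$, we can fix $\delta<1/4$ so that \eqref{eq:e} holds at level $l+1$. The same comparison of kernels gives
\begin{equation}\label{eq:S}
S_l\le Ca_lH_{4s_l^2}f_0\qquad\text{on }\R^d .
\end{equation}

\medskip\noindent\emph{Step 3: the approximation error.} Let $S=\sum_{l\le L}S_l$. Summing \eqref{eq:carry} over $l$ yields
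\[
G_L=S+H_{s_{L+1}^2}e_{L+1}+\sum_{l\le L}H_{s_l^2}(g_l\Ind_{Q_l^c}).
\]
Put $q_1=p_1+2\alpha/\kappa$, $\kappa'=1/(2q_1)$ and $B=\{\br x\le\eps^{-\kappa'}\}$. For large $L$ we have $B\subset\frac12Q_0$.

Let $x\in B$. By Lemma \ref{lem:loc} and \eqref{eq:e}, both $|G_L-(1-\eta)f_0|$ and $|H_{s_{L+1}^2}e_{L+1}|$ are at most $C\eps\br x^{p_1}f_0$ at $x$. Split each remaining convolution at distance $\sqrt{s_l}$ from $x$. The near part vanishes unless $R_l\le\br x$. So Lemma \ref{lem:loc} (a), \eqref{eq:u} and \eqref{eq:e} give
\[
|H_{s_l^2}(g_l\Ind_{Q_l^c})(x)|\le C\big\{a_l\br x^{p_1}\Ind_{\{R_l\le\br x\}}+e^{-c/s_l}\big\}f_0(x).
\]
By \eqref{eq:sa}, the sum of the first terms over $l$ is geometric. We conclude that
\begin{equation}\label{eq:pt}
|S-(1-\eta)f_0|\le C\eps\br x^{q_1}f_0\qquad\text{on }B .
\end{equation}

By \eqref{eq:S}, all moments of $S$ are bounded, so $\int_{B^c}(S+f_0)\le C\eps^2$. It follows that $|\int S-(1-\eta)|\le C_1\eps$, with $C_1$ independent of $\eta$. Choose $\eta=(C_1+1)\eps$. Then, for \emph{every} admissible choice, the unused mass $T=1-\int S$ satisfies
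\begin{equation}\label{eq:T}
\eps\le T\le C\eps .
\end{equation}

We spend this mass as follows. Put $h=2^{-L}$ and tile $[0,1]^d$ by cubes of side $h$. Make $\lceil\log(1/\eps)\rceil$ passes through these cubes in a fixed order. At each visit use one component with location in the cube, scale in $[h,2h]$ and length variable in $[h^d,2h^d]$.

Each pass multiplies the unused mass by at most $e^{-1}$. So at most $C\eps^2$ remains at the end, and each cube receives weight at most $4h^dT$. As $f_0\ge c$ on $[0,1]^d$, the sum $S'$ of these final components satisfies $S'\le C\eps H_{16h^2}f_0$.

Thus $\tilde f=S+S'$ satisfies $\int_B\tilde f\ge1-C\eps^2$. On $B$ it satisfies $|\tilde f-f_0|\le C\eps\br x^{q_1}f_0\le f_0/2$. For any $\bPhi\ge\tilde f$,
\[
\int_B\frac{f_0^2}{\bPhi}\le\int_B\frac{(f_0-\tilde f)^2}{\tilde f}+\int_B(2f_0-\tilde f)\le1+C\eps^2 .
\]

\medskip\noindent\emph{Step 4: the probability of the atoms.} We let the first $N_0$ components of $\bPhi$ form level $0$, the next $N_1$ level $1$, and so on, followed by the final components. The event $\bt\in[s_L,2s_L]$ has probability at least $e^{-CJ}$. Given such a $\bt$, a scale meets \eqref{eq:adm} at level $l$ with probability at least $c(\bt/s_l)^{2\mathsf a}\ge e^{-C(1+L-l)}$.

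The locations of level $l$ may occupy its cells \emph{in any order}. They do so with probability at least
\[
N_l!\,\big(c\,h_l^de^{-dR_l^2/2}\big)^{N_l}\ge e^{-CN_lR_l^2},
\]
because $N_lh_l^d\ge1$. There are $O(L2^{dL})$ final components, and each has the required location and scale with probability at least $e^{-CL}$.

Now $1+L-l\le CR_l$, $p\ge2$ and $L^22^{dL}=o(J)$. By \eqref{eq:N} and the choice of $\kappa$,
\begin{equation}\label{eq:cost}
\sum_{l\le L}N_lR_l^p\le CJ\sum_{l\le L}2^{-\{d-\kappa(d+p)\}(L-l)}\le CJ .
\end{equation}
So all the requirements on the atoms hold with probability at least $e^{-CJ}$.

\medskip\noindent\emph{Step 5: the probability of the length variables.} Fix such atoms and reveal the length variables in order. Suppose that the weights before the $j$th are admissible, and that component $j$ lies in the cell $I$ of level $l$. Both $c_I$ and the unused mass $T_j=\prod_{i<j}(1-\bv_i)$ are determined by the past. The weight $\bw_j=\bv_jT_j$ is admissible if
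\[
\bv_j\in[(1-\delta)t_j,(1+\delta)t_j],\qquad t_j=c_I/T_j .
\]

Any admissible choice of the first weights can be extended to a complete one, for which \eqref{eq:T} holds. This has two consequences. First, the interval above lies in $(0,1)$. Second, $ca_l\le T_j\le Ca_l$, because each level $l'$ has total weight of exact order $a_{l'}$, and $T$ has exact order $a_L$. Therefore $t_j$ has exact order $F_0(I)$. Since $|\log f_0|\le CR_l^p$ on $Q_l$, we get
\[
|\log(Jt_j)|\le CR_l^p .
\]

Consider the bins $B_i=J^{-1}[(1+\delta)^i,(1+\delta)^{i+1})$, $i\in\mathbb Z$. The interval required for $\bv_j$ contains the bin of $t_j$, whose index satisfies $|i|\le CR_l^p$. The interval $[h^d,2h^d]$ contains a bin with $|i|\le CL$. So only bins inside $(0,1)$ with $|i|\le CR_0^p$ are needed, and their lengths are at least $\exp(-CR_0^p)$.

List these bins by increasing $|i|$, with repetitions at the end if necessary, and apply (R) with $N$ of order $R_0^p$. With probability at least $\exp(-CR_0^{p\lambda})\ge e^{-CJ}$, all of them satisfy
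\[
\bnu(B_i)\ge e^{-C(1+|i|)} .
\]
Given such a $\bnu$, the length variables are i.i.d. Each one of level $l$ is admissible, given the past, with probability at least $e^{-CR_l^p}$. For each final one the bound is $e^{-CL}$. By \eqref{eq:cost} the product is at least $e^{-CJ}$, which proves the first assertion.

If $\bnu=\Be(1,\theta)$, then $\bnu(B_i)\ge e^{-C(L+|i|)}$. Each of the $O(J)$ length variables costs an additional factor $e^{-CL}$, which proves the second assertion. \qed

\subsection{Proof of Theorem \ref{theo:main}}

We may assume that $n$ is large. Apply Theorem \ref{theo:mass} with $\eps=\epsilon_n$, so that $\eps^{-d/\alpha}=n\epsilon_n^2$. The moment bounds give $F_0(\br x>\epsilon_n^{-\kappa'})\le Cn^{-2}$. By Lemma \ref{lem:ev} (a) there is $c_1$ such that
\[
\Prob_0[Z_{n,t}<e^{-c_1n\epsilon_n^2}]\le C/n,\qquad t\in(0,1].
\]
Theorem \ref{theo:any} gives the first bound in (i). The second follows by convexity of the norm, since $\|\bPhi-f_0\|_1\le2$.

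For (ii) we use the familiar argument for tempered posteriors \citep[see][]{BPY19}. We have $\int f^tf_0^{1-t}\le1-\min(t,1-t)\|\sqrt f-\sqrt{f_0}\|_2^2$. So the numerator of the posterior probability in (ii) has expectation at most $\exp\{-\min(t,1-t)M^2n\epsilon_n^2\}$. Take $M$ large. \qed

\subsection{Proof of Theorem \ref{theo:dich}}

Part (i) is Corollary \ref{cor:ssp}. The upper bound in (ii) is proved as Theorem \ref{theo:main} (i), using the last assertion of Theorem \ref{theo:mass} with $\eps=\tilde\epsilon_n$. For the lower bounds we compare the prior mass of a ball with $Z_n$, following \cite{C08}.

\medskip\noindent\emph{The test densities.} Fix a smooth even function $\vartheta$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For a small fixed $c_*>0$ and all integers $N\ge1$, the density
\[
f_N(x)=f_*(x)+c_*N^{-\alpha}\vartheta(x)\sin(2\pi Nx)
\]
belongs to $\F$. Put
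\[
r=c_*N^{-\alpha}/20,\qquad E=\{\|\bPhi-f_N\|_1\le r\},\qquad k_0=\lfloor N/10\rfloor .
\]
For large $N$, Lemma \ref{lem:sign} shows that a function $g$ of order $k_0+1$ keeps its sign on at least half of the $N$ periods of the sine in $[0,1]$. Hence
\begin{equation}\label{eq:osc}
\int_0^1|g-(f_N-f_*)|\ge\frac{c_*N^{-\alpha}}{2\pi}>3r .
\end{equation}
Taking $g=\sum_{j\le k_0}\bw_j\phi_{\bs_j}(\cdot-\bmm_j)-f_*$, we find that
\begin{equation}\label{eq:rest}
\prod_{j\le k_0}(1-\bv_j)>r\qquad\text{on }E .
\end{equation}

Next consider the event that $\bt\in[1,2]$ and that, for all $j\le\lceil3\log n\rceil$,
\[
\bv_j\in[1/3,2/3],\qquad|\bmm_j-1|\le1/n,\qquad1\le\bs_j\le1+1/n .
\]
Under both priors it has probability at least $e^{-C\log^2n}$. On it, $\bPhi\ge(1-C\log n/n)f_*$ on $[-\log n,\log n]$. Since $\int f_N^2/f_*\le1+CN^{-2\alpha}$, Lemma \ref{lem:ev} shows that for $f_0=f_N$,
\begin{equation}\label{eq:low}
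\Esp_0\,\Pi(E\mid\Y)\le o(1)+\Pi(E)\exp\{C(nN^{-2\alpha}+\log^2n)\},
\end{equation}
uniformly in $N$.

\medskip\noindent\emph{The Dirichlet process.} Here $\Esp[(1-\bv_j)^t]=\theta/(\theta+t)$. By \eqref{eq:rest} and Markov's inequality with $t=\sqrt N$, for large $N$,
\[
\Pi(E)\le r^{-\sqrt N}(\theta/\sqrt N)^{k_0}\le e^{-(N\log N)/30}.
\]
Take $N=\lceil A(n/\log n)^{1/(2\alpha+1)}\rceil$. Then $nN^{-2\alpha}\le A^{-2\alpha-1}N\log n$, so \eqref{eq:low} tends to zero if $A$ is large. As $r$ has exact order $\tilde\epsilon_n$, this proves (ii).

\medskip\noindent\emph{The Geometric process.} Given $M$, take $N=\lfloor\{c_*/(20M)\}^{1/\alpha}n^{1/(2\alpha+1)}\rfloor$. Then $r\ge M\epsilon_n$ and $nN^{-2\alpha}=O(N)$. By \eqref{eq:low}, it suffices to show that $\Pi(E)=O(e^{-c_1N})$ for every fixed $c_1$. We condition on $\bt=\tau$ and on the common length variable $v$, so that $w_j=v(1-v)^{j-1}$.

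By \eqref{eq:rest} we may assume $v\le C\log N/N$. By the prior on $\bt$ we may assume $\tau\ge c/N$. The variable $\int_0^\infty\bPhi$ is a weighted average of i.i.d.\ variables in $[0,1]$ with mean $1/2$, and on $E$ it exceeds $3/4$ for large $N$. Since $\sum_jw_j^2\le v$, Hoeffding's inequality bounds the conditional probability of $E$ by $e^{-1/(8v)}$. So we may also assume $v\ge c/N$. Two cases remain.

\emph{Case 1: $\tau\ge(\log N)^{3/4}/N$.} The first $k_1=\lceil CN\log N\rceil$ components leave mass at most $r$. Call one of them narrow if $\bs_j<(\log N)^{5/8}/N$. This requires $\bm\gamma_j>(\log N)^{1/4}$, and so has probability at most $\pi_N=C\exp\{-(\log N)^{1/4}/2\}$. The probability that at least $k_0$ of them are narrow is at most
\[
(ek_1\pi_N/k_0)^{k_0}\le\exp\{-cN(\log N)^{1/4}\}.
\]
Suppose that fewer are narrow, and apply Lemma \ref{lem:freq} with $K=\lfloor N/150\rfloor$. Every component that is not narrow has $\|\psi_{\bs_j}\|_1\le C\exp\{-c(\log N)^{5/4}\}=o(r)$. Hence $\bPhi-f_*$ is within $r+o(r)$ in $L^1[0,1]$ of a function of order $k_0+1$. By \eqref{eq:osc}, $E$ fails.

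\emph{Case 2: $c/N\le\tau<(\log N)^{3/4}/N$.} For a small constant $\delta>0$, the first $k_2=\lceil\delta N\rceil$ weights satisfy
\[
w_j\ge(c/N)e^{-2vk_2}\ge N^{-1-\alpha/2}.
\]
Divide $\R$ into cells of length $\tau$. Call $j\le k_2$ regular if $\eta\le\bs_j/\tau\le1/\eta$ and the cell of $\bmm_j$ meets $[-1/\eta,1/\eta]$. The probability of being irregular tends to zero with $\eta$. So we can fix $\eta$ such that at least $k_2/2$ indices are regular, outside an event of probability $e^{-c_1N}$.

At most $CN$ cells meet $[-1/\eta,1/\eta]$. The probability that $k_2/2$ of the first $k_2$ locations fall in some union of at most $\eta'/\tau$ of these cells is at most $2^{CN}2^{k_2}(\eta')^{k_2/2}$. This is less than $e^{-c_1N}$ for small $\eta'$.

Outside these two events, the regular components occupy more than $\eta'/\tau$ cells. Let $R$ be as in Lemma \ref{lem:move}. Using only the cells and the scales, we can select $k\ge c/\tau\ge cN(\log N)^{-3/4}$ regular components whose cells have left endpoints at least $2R\tau$ apart. Condition on all cells and scales, and on the locations that were not selected. The $k$ selected locations are then independent, with densities at most $C/\tau$.

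If two values $m,m'$ of the selected vector both lead to $E$, Lemma \ref{lem:move} gives
\[
\sum_j|m_j-m_j'|\le C\tau rN^{1+\alpha/2}.
\]
By the volume bound for $\ell^1$ balls, the conditional probability of $E$ is at most
\[
\big(CrN^{1+\alpha/2}/k\big)^k\le\big\{CN^{-\alpha/2}(\log N)^{3/4}\big\}^k\le\exp\{-cN(\log N)^{1/4}\}.
\]
This proves (iii). \qed

\end{document}
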